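# Global stability of Mahler's inequality with the sharp first-order constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose the volume product of a convex body $K\subset\mathbb R^n$ is $1+\varepsilon$ times that of a simplex $\Delta$. We prove that $d_{BM}(K,\Delta)\le 1+Cn^9\varepsilon$, with $C$ absolute and no closeness assumption on $K$. For $\varepsilon\le cn^{-8}$ the bound improves to $1+n\varepsilon+Cn^3\varepsilon^2$, and the coefficient $n$ is optimal for every $n\ge2$. The proof combines a sharp form of the local theorem of Kim and Reisner with a dimension-free stability theorem for the sharp entropy bound for log-concave measures.

## 1. Introduction

Let $n\ge2$, and let $\mathcal P(K)=\min_z|K|\,|(K-z)^\circ|$ be the volume product of a convex body $K\subset\mathbb R^n$. For a simplex, $\mathcal P(\Delta)=(n+1)^{n+1}/(n!)^2$. Put

$$\varepsilon(K)=\frac{\mathcal P(K)}{\mathcal P(\Delta)}-1,\qquad \delta(K)=d_{BM}(K,\Delta)-1,\qquad \nu(K)=\frac{|S_{\rm out}|}{|S_{\rm in}|}-1 .$$

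Here $S_{\rm in}$ is a simplex of largest volume inside $K$, and $S_{\rm out}$ is a simplex of smallest volume containing $K$. Throughout, $c$, $C$ and the constants in $O(\cdot)$ are positive and **absolute**. They may change from line to line.

### Previous results

Kim and Reisner [KR], extending the method of [NPRZ], proved that $\varepsilon(K)\ge c(n)\delta(K)$ whenever $\delta(K)<\delta_0(n)$. Neither $c(n)$ nor $\delta_0(n)$ was estimated.

Mahler's conjecture states that $\varepsilon(K)\ge0$, with equality only for simplices. The planar case is due to Mahler and Meyer. In 2026 the conjecture was proved for $n=3$ by Chen, Li, Xi and Xu [CLXX], and for all $n$ in a preprint of OpenAI [O1]. A second preprint [O2] proves that every log-concave random vector $X$ with a density on $\mathbb R^m$ satisfies

$$D(X):=h(X)-m-\tfrac12\log\det\operatorname{Cov}(X)\ge0, \tag{1}$$

where $h$ is differential entropy. Equality holds exactly for affine images of a vector $E$ of independent standard exponential variables. By Klartag's work [Kla], this also implies Mahler's inequality.

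Together, [KR], [O1] and compactness give $\delta(K)\le C(n)\varepsilon(K)$ for all $K$, but with no bound on $C(n)$. To my knowledge, an explicit global estimate was known only in the plane, by Böröczky, Makai, Meyer and Reisner [BMMR].

### New results

**Theorem 1 (global stability).** Every convex body $K\subset\mathbb R^n$ satisfies

$$\mathcal P(K)\ge\mathcal P(\Delta)\Big(1+\frac{c}{n^{9}}\big(d_{BM}(K,\Delta)-1\big)\Big).$$

Moreover, if $\varepsilon=\varepsilon(K)\le cn^{-8}$, then

$$\delta(K)\le\nu(K)\le n\varepsilon+Cn^3\varepsilon^2 .$$

**Theorem 2 (sharp local theorem).**

1. If $\nu=\nu(K)\le c/n$, then $\varepsilon(K)\ge \nu/n-C\nu^2$.
2. If $\delta=\delta(K)\le c/n^2$, then $\varepsilon(K)\ge\delta/n-C\delta^2$.
3. For every $n\ge2$, $\displaystyle\liminf_{\delta(K)\to0^+}\varepsilon(K)/\delta(K)=1/n$.

In particular, the coefficient $n$ in Theorem 1 cannot be lowered.

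**Theorem 3 (dimension-free stability of (1)).** Let $X$ be log-concave in $\mathbb R^m$, with mean zero, identity covariance and $D(X)\le c$. Then there are an orthogonal matrix $Q$ and a coupling of $X$ with $E$ such that

$$\mathbb E|QX-(E-\mathbf 1)|^2\le C\,D(X),\qquad \mathbf 1=(1,\dots,1).$$

Theorem 2 is independent of [O1] and [O2]. Theorem 3 uses a remainder estimate from [O2], stated in Section 5. Theorem 1 also uses (1) and Mahler's inequality. I do not claim that the exponent $9$ is optimal: the results place the best global constant $C(n)$ between $n$ and $Cn^9$.

For vectors, matrices and tensors, $|\cdot|$ is the Euclidean (Hilbert–Schmidt) norm and $|\cdot|_1$ is the sum of the absolute values of the entries.

## 2. Preliminaries

**Lemma 4.** We have $\delta\le\nu\le(1+\delta)^n-1$ and $\delta\le n+1$. The function $\nu$ is continuous in $K$.

*Proof.* Let $\lambda_i$ be the barycentric coordinates of $S=S_{\rm in}$, and let $t_i=\max_K(-\lambda_i)$. Then $K$ lies in $\{\lambda_i\ge-t_i\ \forall i\}$, a homothet of $S$ with ratio $1+\sum t_i$. Maximality of $S$ gives $t_i\le1$, so $\delta\le n+1$. Monotonicity of mixed volumes gives

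$$\Big(1+\sum t_i\Big)|S|=V(K,S,\dots,S)\le|K|,$$

so $\delta\le\nu$. The other assertions follow from the evident inequality $1+\nu(K)\le d_{BM}(K,L)^n(1+\nu(L))$. ∎

We use Klartag's cone formulation [Kla]. Put $m=n+1$. Let $V\subset\mathbb R^m$ be a proper cone, meaning a closed convex pointed cone with nonempty interior. Let $V^*=\{y:\langle x,y\rangle\ge0\ \forall x\in V\}$. For $x\in\operatorname{int}V$ and $y\in\operatorname{int}V^*$, set

$$K_y=\{v\in V:\langle v,y\rangle=1\},\qquad \phi_V(y)=\int_Ve^{-\langle v,y\rangle}dv=\frac{n!\,|K_y|}{|y|},$$

$$F_V(x,y)=\log\phi_V(y)+\log\phi_{V^*}(x)+\langle x,y\rangle-m .$$

Then

$$\log(1+\varepsilon(K_y))=\min_xF_V(x,y), \tag{2}$$

and the minimum is attained with $\langle x,y\rangle=m$.

To see this, suppose $\langle x,y\rangle=m$. A linear change of variables makes $y=(0,1)$, $x=(0,m)$, and $V$ the cone over $(K-z)\times\{1\}$. Slicing gives $e^{F_V}=|K||(K-z)^\circ|/\mathcal P(\Delta)$. Replacing $x$ by $sx$ adds $m(s-1-\log s)\ge0$ to $F_V$.

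For the orthant, $F_V=\sum_i(x_iy_i-1-\log x_iy_i)$. Hence $F_V\ge0$ for every simplicial cone.

## 3. Proof of Theorem 2

Assume $\nu\le c/n$.

### Step 1. Coordinates

Place $K$ in the hyperplane $\langle x,\mathbf 1\rangle=1$ so that $S_{\rm in}=\operatorname{conv}(e_1,\dots,e_m)$. Let $V$ be the cone over $K$. Let the rows of the matrix $B$ be the barycentric coordinates of $S_{\rm out}$, extended linearly. Then $B$ has nonnegative entries and column sums $1$, and

$$\mathbb R^m_+\subset V,\qquad BV\subset\mathbb R^m_+,\qquad|\det B|=(1+\nu)^{-1}.$$

Let $1-c_j$ be the largest entry in column $j$. The squared norm of that column is at most $1-c_j$, so Hadamard's inequality gives $\sum c_j\le2\nu$. These largest entries lie in different rows. Otherwise two columns would differ by at most $4\nu$, forcing $|\det B|\le4\nu$.

After permuting rows, we therefore have $B=I+N-\operatorname{diag}(c_j)$, where $N$ is nonnegative with zero diagonal and $|B-I|_1\le4\nu$.

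Write $B^{-1}=I+R$. The columns of $R$ sum to zero. Since $|\cdot|_1$ is submultiplicative, the power series for $B^{-1}$ and $\log\det B$ give

$$|R|_1\le C\nu\le1,\qquad -\sum_{i\ne j}R_{ij}=\operatorname{tr}R=\nu+O(\nu^2). \tag{3}$$

Put $d_i=\sum_j(N_{ij}+N_{ji})$, so that $\sum d_i\le4\nu$.

### Step 2. Caps over the facets

Define closed subsets of $\mathbb R^m_+$ by

$$\mathcal Q_i=\{q:q_i=0,\ e_i+q\in V^*\},\qquad \mathcal R_j=\{p:p_j=0,\ e_j+p\in BV\}.$$

For $x\in\mathbb R^m_+$ put

$$f_i(x)=\inf_{q\in \mathcal Q_i}\langle q,x\rangle,\qquad g_j(x)=\inf_{p\in \mathcal R_j}\langle p,x\rangle .$$

The functions $f_i,g_i$ are nonnegative, concave, nondecreasing, homogeneous of degree one, and independent of $x_i$. The rows of $B$ lie in $V^*$ and its columns lie in $BV$. Hence

$$f_i(x)\le2(Nx)_i,\qquad g_j(x)\le2(N^Tx)_j. \tag{4}$$

Set $a=\sum_i\mathbb Ef_i(E)$ and $b=\sum_j\mathbb Eg_j(E)$. Both are $O(\nu)$.

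By duality, $V$ contains the orthant together with the disjoint caps

$$\{x:\ x_k\ge0\text{ for }k\ne i,\ \ -f_i(x)\le x_i<0\}.$$

Thus $\phi_V(\mathbf 1)\ge1+a$.

Now let $x\in\operatorname{int}V$ with $\langle x,\mathbf 1\rangle=m$, and put $z=Bx$. Then $z_j>0$ and $\sum z_j=m$. Let $u=1-\min z_j/\max z_j$. The same cap construction for $W=(BV)^*\supset\mathbb R^m_+$ gives

$$\phi_W(z)\ge\frac{1+\sum_jz_j\,\mathbb Eg_j(E_1/z_1,\dots,E_m/z_m)}{\prod z_j}\ge\frac{1+b(1-u)}{\prod z_j}.$$

Replacing the largest and smallest $z_j$ by their mean multiplies the product by at least $1+u^2/4$. So the AM–GM inequality gives $1/\prod z_j\ge1+u^2/4$, and

$$\phi_W(z)\ge1+b-bu+u^2/4\ge1+b-b^2.$$

Since $\phi_{V^*}(x)=\phi_W(z)/(1+\nu)$, formula (2) yields

$$\varepsilon(K)\ge a+b-\nu-C\nu^2. \tag{5}$$

It remains to prove $a+b\ge(1+1/n)\nu-C\nu^2$.

### Step 3. Extremality of the two simplices

For $p\in\mathcal R_j$, the point $v=(I+R)(e_j+p)$ lies in $V$. Maximality of $S_{\rm in}$ gives $v_j\le\langle v,\mathbf 1\rangle=1+|p|_1$. Therefore

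$$(1+|R|_1)|p|_1\ge R_{jj}.$$

By Klee's theorem [Kle], also used in [KR], the centroid of every facet of $S_{\rm out}$ belongs to $K$. Thus $(I+R)(\mathbf 1-e_i)\in V$. Pairing this with $e_i+q$, for $q\in\mathcal Q_i$, gives

$$(1+|R|_1)|q|_1\ge-\sum_{j\ne i}R_{ij}.$$

Taking infima, summing and using (3), we get

$$\sum_i\big(f_i(\mathbf 1)+g_i(\mathbf 1)\big)\ge2\nu-C\nu^2. \tag{6}$$

### Step 4. Averaging the polarity relation

Let $\bar R=(|R_{ij}|)$. For $i\neq j$, $q\in\mathcal Q_i$ and $p\in\mathcal R_j$, we have $\langle e_i+q,(I+R)(e_j+p)\rangle\ge0$. Hence

$$-R_{ij}\le q_j+p_i+(\bar R^Tq)_j+(\bar Rp)_i+\langle q,(I+\bar R)p\rangle. \tag{7}$$

Almost surely, the infima defining $f_i(E)$ and $g_i(E)$ are attained at $q^i=\nabla f_i(E)$ and $p^i=\nabla g_i(E)$.

Put $s_i=\min_{k\ne i}E_k$, an exponential variable of mean $1/n$, and put $\theta=1-1/n\ge1/2$. For $j\ne i$, let $\mu_{ij}$ be the probability measure with density $(E_j-s_i)/\theta\le2E_j$ with respect to the law of $E$. Then

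$$\theta\sum_{j\ne i}\int q^i_j\,d\mu_{ij}=\mathbb E\big[f_i(E)-s_i|q^i|_1\big]. \tag{8}$$

For every $k$, integration by parts in $E_k$ and (4) give

$$\int q^i_k\,d\mu_{ij}\le2\,\mathbb E[E_j\,\partial_kf_i(E)]\le2\,\mathbb E[E_jf_i(E)]\le8d_i. \tag{9}$$

Both (8) and (9) also hold with $p^i,g_i$ in place of $q^i,f_i$.

The last term of (7) is controlled by a choice of coupling. Let $G_i=\{s_i\ge64\langle d,E\rangle\}$. Comparing both sides with $1/(100n)$ and using Markov's inequality gives

$$\mathbb P(G_i^c)\le 1/100+Cn\nu\le1/32.$$

By Cauchy–Schwarz, $\alpha=\mu_{ij}(G_i^c)$ and $\beta=\mu_{ji}(G_j^c)$ are at most $1/2$. Define a density with respect to $\mu_{ij}\otimes\mu_{ji}$ by the values

$$0,\qquad\frac1{1-\beta},\qquad\frac1{1-\alpha},\qquad\frac{1-\alpha-\beta}{(1-\alpha)(1-\beta)}$$

on $G_i^c\times G_j^c$, $G_i^c\times G_j$, $G_i\times G_j^c$ and $G_i\times G_j$, respectively. The resulting measure has marginals $\mu_{ij}$ and $\mu_{ji}$. Its density at $(\omega,\omega')$ is at most $2\cdot1_{G_i}(\omega)+2\cdot 1_{G_j}(\omega')$.

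Integrate (7) against this coupling, with $q=q^i(\omega)$ and $p=p^j(\omega')$. By (9), the last term contributes at most

$$64\,d_j\,\mathbb E\big[E_j|q^i|_11_{G_i}\big]+64\,d_i\,\mathbb E\big[E_i|p^j|_11_{G_j}\big].$$

By (3) and (9), the third and fourth terms contribute $O(\nu^2)$ after summation over all $i\ne j$. Summing, multiplying by $\theta$ and using (8), we obtain

$$\theta\nu-C\nu^2\le a+b-\sum_i\mathbb E\big[H_i\,(|q^i|_1+|p^i|_1)\big],\qquad H_i=s_i-64\langle d,E\rangle1_{G_i}.$$

Here $H_i\ge0$ and $\mathbb EH_i\ge1/n-256\nu\ge0$. Also $|q^i|_1\ge f_i(\mathbf 1)$ and $|p^i|_1\ge g_i(\mathbf 1)$. By (6),

$$a+b\ge\Big(1-\frac1n\Big)\nu+\frac{2\nu}n-C\nu^2 .$$

With (5), this proves part 1.

If $\delta\le c/n^2$ with $c$ small, Lemma 4 puts $\delta\le\nu$ in a range where part 1 applies and $t\mapsto t/n-Ct^2$ is increasing. This proves part 2.

### Step 5. Sharpness

Let $\Delta$ be a regular simplex centered at $0$, with unit vertices $v_0,\dots,v_n$ and barycentric coordinates $\lambda_i$. Put $K_h=\Delta\cap\{\lambda_0\le1-h\}$. Fix $n$ and let $h\to0$.

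The polar $K_h^\circ$ is $\Delta^\circ=-n\Delta$ with a pyramid attached to the facet $\{\langle\cdot,v_0\rangle=1\}$. The apex is $v_0/(1-h(n+1)/n)$. Since $\Delta^\circ$ has height $n+1$ over that facet,

$$\varepsilon(K_h)\le\frac{h}{n-(n+1)h}.$$

Let $S\subset K_h$ be a simplex realizing $d_{BM}(K_h,\Delta)$, with barycentric coordinates $\lambda_i'$. Then $\delta(K_h)\ge\sum_i\max_{K_h}(-\lambda_i')$, and each term is nonnegative. Since $S\subset\Delta$ and $|S|\to|\Delta|$, we can label the vertices so that $\lambda'_i\to\lambda_i$.

Let $w$ be the vertex of $S$ near $v_0$, and put $r=\sum_{i\ge1}\lambda_i(w)\ge h$. For each $i\ge1$ choose $j\ge1$ with $j\neq i$, and let $u=(1-h)v_0+hv_j\in K_h$. Then $|w-u|\le Cr$, so

$$-\lambda'_i(u)=\lambda'_i(w)-\lambda'_i(u)=\lambda_i(w)+o(r).$$

Summing gives $\delta(K_h)\ge(1-o(1))h$. Together with part 2, this proves part 3. ∎

## 4. Almost associative tensors

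For a symmetric 3-tensor $T$ on $\mathbb R^m$, let $T_v$ be the matrix $T(v,\cdot,\cdot)$, and let $T_r=T_{e_r}$. Put

$$B=\sum_rT_r^2,\qquad\Theta_{ijkl}=\sum_rT_{ijr}T_{klr}.$$

**Proposition 5.** Suppose that $\eta\le c$ and

$$|B-I|\le\eta,\qquad\sum_{i,j,k,l}(\Theta_{ijkl}-\Theta_{ikjl})^2\le\eta^2. \tag{10}$$

Then $|T-\sum_ie_i^{\otimes3}|\le C\eta$ for some orthonormal basis $(e_i)$.

The case $\eta=0$ is the known link between associativity and orthogonal decomposability [BDHR]. Kitaev [Ki] has a dimension-free theorem in a similar spirit for approximate $C^*$-algebras.

We will twice use the following observation. Both $B$ and $\Theta$ are products of two flattenings of $T$, that is, of $T$ viewed as an $m\times m^2$ matrix or its transpose. These flattenings have bounded operator norm. So changing $T$ by $O(\eta)$ changes $B$ and $\Theta$ by $O(\eta)$.

*Proof.* Define $\Gamma v=T_v$, so that $\Gamma^*\Gamma=B$. The second condition in (10) says that the operator

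$$\mathcal N(M)=\sum_rT_rMT_r-\Gamma\Gamma^*M$$

on matrices has Hilbert–Schmidt norm at most $\eta$.

**(a) Some unit vector $u$ has $T(u,u,u)\ge0.99$.**

For symmetric $M$, put

$$\mathcal E(M)=\tfrac12\sum_r|T_rM-MT_r|^2=\operatorname{tr}(BM^2)-\sum_r\langle M,T_rMT_r\rangle.$$

Let $\Pi$ be the orthogonal projection onto the range of $\Gamma$. Since $\|\Gamma\Gamma^*-\Pi\|_{op}\le\eta$,

$$\big|\mathcal E(M)-|M-\Pi M|^2\big|\le3\eta|M|^2. \tag{11}$$

In an eigenbasis of $M$, with eigenvalues $\mu_i$, every function $f$ satisfies

$$\mathcal E(f(M))=\tfrac12\sum_{i,j}w_{ij}(f(\mu_i)-f(\mu_j))^2,\qquad w_{ij}=\sum_rT_{ijr}^2,\qquad\sum_jw_{ij}\le2.$$

Let $P_s(M)$ be the spectral projection of $M$ onto $(s,\infty)$, and let $M_\pm$ be the positive and negative parts of $M$. As in the proof of Cheeger's inequality, Cauchy–Schwarz gives

$$\int_0^\infty\mathcal E(P_s(M))\,2s\,ds\le2|M|\sqrt{\mathcal E(M)},\qquad\int_0^\infty\operatorname{rank}P_s(M)\,2s\,ds=|M_+|^2. \tag{12}$$

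Fix a small absolute $\theta>0$, and assume $\eta$ is much smaller than $\theta^2$. Let $P$ be an orthogonal projection of least rank $k\ge1$ such that $\mathcal E(P)\le\theta k$. One exists because $\mathcal E(I)=0$. We claim that $k=1$.

Suppose $k\ge2$. By symmetry of $T$, the quadratic form $v\mapsto|T_v-PT_vP|^2$ on the range of $P$ has trace at most $2\mathcal E(P)\le2\theta k$. It is therefore at most $4\theta$ on the unit circle of some 2-plane.

By continuity, some $v$ on this circle makes $N=PT_vP$ satisfy $|N_+|=|N_-|$. Replacing $v$ by $-v$ if needed, we may assume $\operatorname{rank}N_+\le k/2$. We have $1/2\le|N|^2\le2$, and (11) gives $\mathcal E(N)\le5\theta$. By (12), there is a projection $Q$ of rank $l$ with

$$1\le l\le k/2,\qquad\mathcal E(Q)\le C\sqrt\theta\,l .$$

We now reduce this error. Let $M=\Pi Q$. Then $|M|^2\le l$, and (11) gives

$$|M-Q|^2\le l/20,\qquad\mathcal E(M)\le3\eta l.$$

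For $s\in[1/3,2/3]$, the Hoffman–Wielandt inequality shows that the rank of $P_s(M)$ differs from $l$ by at most $9l/20$. This rank thus lies strictly between $l/2$ and $k$. By (12), one such $s$ has

$$\mathcal E(P_s(M))\le6\sqrt{3\eta}\,l\le\theta l/2.$$

This contradicts the minimality of $k$.

So $P=uu^T$ for a unit vector $u$, and (11) gives $|T_uu|^2=|\Gamma^*P|^2\ge1-\theta-4\eta$. By Banach's theorem [Ba], the norm of a symmetric trilinear form on a Euclidean space is attained on the diagonal. This proves (a).

**(b) The large local maxima are almost orthonormal.**

Call a unit vector $u$ a *peak* if it is a local maximum of $T(v,v,v)$ on the sphere, with value $\lambda_u\ge0.9$. At a peak, $T_uu=\lambda_uu$, and the second-order condition says that the other eigenvalues of $T_u$ are at most $\lambda_u/2$.

Put $R_u=T_u-\lambda_uuu^T$. Since $\mathcal N(uu^T)=T_u^2-\lambda_uT_u$, we get

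$$|R_u|\le3|\mathcal N(uu^T)|\le3\eta,\qquad\lambda_u^2-1=\langle B-I,uu^T\rangle-|R_u|^2. \tag{13}$$

Let $u,v$ be distinct peaks and $g=\langle u,v\rangle$, so $|g|<1$. Project the identity $T_uv=T_vu$ onto $v^\perp$. Since $R_uu=R_vv=0$, this gives

$$\lambda_u|g|\sqrt{1-g^2}\le6\eta\sqrt{1-g^2}.$$

Hence $|g|\le7\eta$. The identity $\lambda_ug=T(u,u,v)=\lambda_vg^2+\langle R_v,uu^T\rangle$ now yields

$$|g|\le2|\langle R_v,uu^T\rangle|. \tag{14}$$

The peaks are separated, so there are finitely many of them, say $u_1,\dots,u_p$. Let $\kappa^2=\sum_{i\ne j}\langle u_i,u_j\rangle^2$. The Gram matrix of the matrices $u_iu_i^T$ has operator norm at most $1+\kappa$. By (13) and (14),

$$\sum_i|R_{u_i}|^2\le9(1+\kappa)\eta^2,\qquad\kappa^2\le36(1+\kappa)^2\eta^2.$$

Thus $\kappa\le7\eta$, and (13) also gives $\sum_i(\lambda_{u_i}-1)^2\le C\eta^2$.

By polar decomposition, there are orthonormal $e_1,\dots,e_p$ with the same span as the $u_i$ and with $\sum|u_i-e_i|^2\le\kappa^2$. It follows that $\sum_{i\le p}|T_{e_i}-e_ie_i^T|^2\le C\eta^2$. By symmetry of $T$,

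$$\Big|T-\sum_{i\le p}e_i^{\otimes3}-T'\Big|\le C\eta, \tag{15}$$

where $T'$ is the restriction of $T$ to $H=\{e_1,\dots,e_p\}^\perp$.

**(c) The peaks span $\mathbb R^m$.**

Suppose $H\neq0$. By (15) and the observation before the proof, $T'$ satisfies (10) on $H$ with $C\eta$ in place of $\eta$. By (a), some unit $v\in H$ has $T(v,v,v)\ge0.99$.

Maximize $T(v,v,v)$ over the unit vectors at distance at most $2^{-1/2}$ from $H$. On the boundary of this set, (15) bounds the value by $2^{-1/2}+C\eta<0.9$. So the maximizer is a peak outside $H^\perp$, which is impossible. Hence $H=0$, and (15) is the assertion. ∎

## 5. Proof of Theorem 3

Let $\gamma_m$ be the standard Gaussian measure on $\mathbb R^m$, and let $\|\cdot\|$ be the $L^2(\gamma_m)$ norm. The function $\ell(a)=-\log\gamma_1((a,\infty))$ transports $\gamma_1$ to the exponential law. Its derivative $\rho=\ell'$ is a smooth bijection $\mathbb R\to(0,\infty)$ with $0<\rho'<1$ and $\rho''>0$ [Sa].

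We use the following result. It combines the proposition "Affine normalization" in §2 of [O2] with the theorem "The smooth entropy bound with a remainder" in §3 of [O2].

**Theorem A ([O2]).** *Let $X$ have density $e^{-\psi}$, where $\psi$ is smooth and $\nabla^2\psi$ lies between two positive multiples of $I$. After an invertible linear change of $X$, the following holds. Let $\nabla\varphi$ be the Brenier map from $\gamma_m$ to the law of $X$; it is smooth, with bounded positive definite Jacobian. Put*

$$A=\rho^{-1}(\nabla^2\varphi),\qquad T_r=\int x_rA\,d\gamma_m,\qquad L(x)=\sum_rx_rT_r,\qquad B=\sum_rT_r^2.$$

*Then*

$$2D(X)\ge\frac{\|A-L\|^2}{500}+\frac{\operatorname{tr}\omega(B)}{1000},$$

*where*

$$\omega(\lambda)=\frac{3(\lambda-1)^2}{37+3\lambda}\Big(\frac3{20}+\frac{49}{100}\cdot\frac{37}{37+3\lambda}\Big)\min\Big\{\frac{13}{100},\frac{32}{25\sqrt\lambda}\Big\}.$$

In [O2], the equality case follows by showing that the $T_r$ commute when $\rho(L)$ is exactly a Hessian. That argument uses the Taylor expansion at $x=0$. We follow the same outline, but obtain a dimension-free estimate by comparing $x$ with $-x$.

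First let $X$ be as in Theorem A, with $\eta=\sqrt{D(X)}$ small. We have $\omega(\lambda)\ge c\min\{1,(\lambda-1)^2\}$. Also, $\rho$ is 1-Lipschitz on symmetric matrices in the Hilbert–Schmidt norm. Therefore

$$\|\nabla^2\varphi-\rho(L)\|\le C\eta,\qquad|B-I|\le C\eta,\qquad\|B\|_{op}\le2. \tag{16}$$

### Step 1. The curl of $\rho(L)$ is small

Let $Z_{ijr}=\partial_r\rho(L)_{ij}-\partial_j\rho(L)_{ir}$. This is a bounded field with values in $(\mathbb R^m)^{\otimes3}$. The same expression for $\nabla^2\varphi$ vanishes.

Write $\|\Xi\|_{H^1}^2=\|\Xi\|^2+\sum_r\|\partial_r\Xi\|^2$. The standard Gaussian divergence inequality is $\|\sum_r(x_r\xi_r-\partial_r\xi_r)\|\le\|\xi\|_{H^1}$. Integration by parts and (16) therefore give

$$\Big|\int\langle Z,\Xi\rangle\,d\gamma_m\Big|\le C\eta\|\Xi\|_{H^1} \tag{17}$$

for every tensor field $\Xi\in H^1(\gamma_m)$. The same bound holds for $Z(-x)$.

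### Step 2. Separating two defects

Put $T_{ijr}=(T_r)_{ij}$ and $\widetilde T_{ijr}=T_{irj}$. Let $\mathbf L=(L_1,L_2,L_3)$, where $L_k$ is $L(x)$ acting on the $k$th tensor factor. These three symmetric operators commute. Define

$$U(x)=(L_2-L_3)T,\qquad W=T-\widetilde T .$$

Thus $U$ is linear in $x$ and $W$ is constant.

For $\lambda\in\mathbb R^3$, consider the divided differences $\alpha(\lambda)=\rho[\lambda_1,\lambda_2,\lambda_3]$ and $\beta(\lambda)=\rho[\lambda_1,\lambda_3]$. Both are smooth and strictly positive. The Daleckii–Krein formula for the derivative of a matrix function gives $Z=\rho[L_1,L_2]T-\rho[L_1,L_3]\widetilde T$. Hence

$$Z(x)=\alpha(\mathbf L)U+\beta(\mathbf L)W,\qquad Z(-x)=-\alpha(-\mathbf L)U+\beta(-\mathbf L)W .$$

The determinant $\alpha(\lambda)\beta(-\lambda)+\alpha(-\lambda)\beta(\lambda)$ of this system is positive.

Fix $\chi\in C_c^\infty(\mathbb R^3)$ with $0\le\chi\le1$ and $\chi=1$ on the ball of radius $6$. Solving the system expresses each of $\chi(\mathbf L)U$ and $\chi(\mathbf L)W$ in the form

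$$h_1(\mathbf L)Z(x)+h_2(\mathbf L)Z(-x), \tag{18}$$

where $h_1,h_2\in C_c^\infty(\mathbb R^3)$ are real and depend only on $\rho$ and $\chi$.

### Step 3. Dimension-free multiplier bounds

For $s\in\mathbb R^3$, write $S=s\cdot\mathbf L=\sum_rx_rS_r$. By (16), $\sum_r|S_rw|^2\le6|s|^2|w|^2$ for every tensor $w$. Duhamel's formula

$$\partial_re^{iS}=i\int_0^1e^{i(1-t)S}S_re^{itS}\,dt$$

then gives $\sum_r|(\partial_re^{iS})w|^2\le6|s|^2|w|^2$. By Fourier inversion, multiplication by $h(\mathbf L)$ is bounded on $H^1$ for each $h\in C_c^\infty(\mathbb R^3)$, with a bound depending only on $h$.

Let $Y$ be $U$ or $W$, so that $\|Y\|_{H^1}\le\sqrt2\|Y\|$. By (17) and (18),

$$\int\langle\chi(\mathbf L)Y,Y\rangle\,d\gamma_m\le C\eta\|Y\|. \tag{19}$$

Write $U=\sum x_ru_r$. With $T_r$ acting on the $k$th factor, Wick's formula gives

$$\|L_kU\|^2=\Big|\sum_rT_ru_r\Big|^2+\sum_{r,s}|T_ru_s|^2+\sum_{r,s}\langle T_ru_s,T_su_r\rangle\le6\|U\|^2 ,$$

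since each of the three terms is at most $\|B\|_{op}\|U\|^2$. Also $\|L_kW\|^2\le2|W|^2$. Because $1-\chi(\lambda)\le|\lambda|^2/36$, the left side of (19) is at least $\|Y\|^2/2$. We conclude that

$$\|U\|+|W|\le C\eta .$$

### Step 4. Conclusion

The tensor $T$ is symmetric in its first two indices, and $|W|\le C\eta$. So $T$ is within $C\eta$ of its full symmetrization $T^{\rm s}$. By (16), all flattenings of both tensors then have bounded operator norm. Moreover,

$$\|U\|^2=\sum_{i,j,r,s}\Big(\sum_a\big(T_{iar}T_{jas}-T_{ija}T_{ras}\big)\Big)^2 .$$

Replacing $T$ by $T^{\rm s}$ here and in $B$ shows that $T^{\rm s}$ satisfies (10) with $C\eta$.

In the basis given by Proposition 5, we therefore have $\|L-\operatorname{diag}(x_i)\|\le C\eta$. By (16),

$$\|\nabla^2\varphi-\operatorname{diag}(\rho(x_i))\|\le C\eta.$$

Realize $X=\nabla\varphi(x)$ and $E_i=\ell(x_i)$ on Gaussian space. The Gaussian Poincaré inequality shows that $\xi=(X-\mathbb EX)-(E-\mathbf 1)$ satisfies $\|\xi\|\le C\eta$.

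By Bessel's inequality, $|\mathbb E\,\xi(E-\mathbf 1)^T|\le\|\xi\|$, so $|\operatorname{Cov}X-I|\le C\eta$. Multiplying $X-\mathbb EX$ by $(\operatorname{Cov}X)^{-1/2}$ thus moves it by at most $C\eta$ in $L^2$. Any two centered affine images of $X$ with identity covariance differ by an orthogonal map. This proves Theorem 3 for densities as in Theorem A.

For a general log-concave density $f$, let $f_k$ be proportional to $(f*g_k)e^{-|x|^2/k}$, where $g_k$ is the Gaussian density with covariance $I/k$. These densities satisfy the hypotheses of Theorem A. They converge to $f$ almost everywhere and have a common exponentially decaying majorant. So their entropies and covariances converge, and they converge to $f$ in the quadratic Wasserstein distance. Compactness of the orthogonal group finishes the proof. ∎

## 6. Proof of Theorem 1

For a proper cone $V$ and $y\in\operatorname{int}V^*$, let $X$ have density $e^{-\langle \cdot,y\rangle}1_V/\phi_V(y)$. Put $\Phi=\log\phi_V$. Homogeneity gives $\mathbb E\langle X,y\rangle=\operatorname{Var}\langle X,y\rangle=m$, and we have $\operatorname{Cov}X=\nabla^2\Phi(y)$. Thus

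$$D(V,y):=D(X)=\Phi(y)-\tfrac12\log\det\nabla^2\Phi(y). \tag{20}$$

**Lemma 6.** If $D=D(V,y)\le c/m$, then there is a simplicial cone $\Sigma\supset V$ with $y\in\operatorname{int}\Sigma^*$ and

$$\log\phi_\Sigma(y)\le\log\phi_V(y)+Cm^{5/3}D^{1/3}.$$

*Proof.* The statement is linearly invariant. Write $\bar X=X-\mathbb EX$, $\bar E=E-\mathbf 1$, $\xi=\bar X-\bar E$ and $\eta_i^2=\mathbb E\xi_i^2$. By Theorem 3 we may assume that $\operatorname{Cov}X=I$ and $\sum\eta_i^2\le CD$. Then $|y|^2=m$, and $\phi_V(y)\ge1$ by (1) and (20).

We first show that $y$ is close to $\mathbf 1$. Replacing $y$ by $sy$ replaces $X$ by $X/s$. Differentiating $\operatorname{Var}X_i$ at $s=1$ gives $\mathbb E[\langle\bar X,y\rangle\bar X_i^2]=2$. On the other hand, $\mathbb E[\langle\bar E,y\rangle\bar E_i^2]=2y_i$. Hence

$$2(1-y_i)=\mathbb E\big[\langle\xi,y\rangle(\bar E_i^2-1)\big]+\mathbb E\big[\langle\bar X,y\rangle\,\xi_i(\bar X_i+\bar E_i)\big].$$

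By Bessel's inequality, the squares of the first terms sum to at most $CmD$. The second term is at most $C\sqrt m\,\eta_i$ in absolute value, by Hölder's inequality and the comparison of fourth and second moments of log-concave variables.

So $|y-\mathbf 1|^2\le CmD$, and in particular $1/2\le y_i\le3/2$. Since $|y|^2=m$,

$$-\sum\log y_i=\tfrac12\sum(y_i^2-1-\log y_i^2)\le CmD. \tag{21}$$

Next let $t_i=\max\{0,\max_{v\in K_y}(-v_i)\}$. For $v\in K_y$ and $s\ge0$ we have $V+sv\subset V$. Hence $\mathbb P(X\in A+sv)\ge e^{-s}\mathbb P(X\in A)$ for every Borel set $A$. If $t=\min(t_i,1)>0$, it follows that

$$\mathbb P(\bar X_i+1\le-t/2)\ge e^{-1}\,\mathbb P(\bar X_i+1\le t/2).$$

Now $\bar X_i+1=E_i+\xi_i$ and $\mathbb P(E_i\le t/4)\ge t/5$. Chebyshev's inequality gives

$$4\eta_i^2/t^2\ge e^{-1}\big(t/5-16\eta_i^2/t^2\big).$$

Thus $t^3\le C\eta_i^2<1$, so $t=t_i$. By Hölder's inequality,

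$$\tau:=\sum t_iy_i\le Cm^{2/3}D^{1/3}.$$

The cone $\Sigma=\{x:x_i+t_i\langle x,y\rangle\ge0\ \forall i\}$ contains $V$. The substitution $z_i=x_i+t_i\langle x,y\rangle$ has determinant $1+\tau$ and satisfies $\langle z,y\rangle=(1+\tau)\langle x,y\rangle$. Therefore $\Sigma$ is simplicial, $y\in\operatorname{int}\Sigma^*$, and

$$\phi_\Sigma(y)=(1+\tau)^{m-1}\Big/\prod y_i .$$

The lemma follows from (21) and $\phi_V(y)\ge1$. ∎

Now write $K=K_{y_0}$ for a proper cone $V$. Put $F=F_V$, $\Psi=\log\phi_{V^*}$ and $\Omega=\operatorname{int}V\times\operatorname{int}V^*$. Mahler's inequality [O1] and (2) give $F\ge0$ on $\Omega$.

Let $\varepsilon_1=c_1n^{-8}$, with $c_1$ a small absolute constant, and suppose first that $\varepsilon(K)<\varepsilon_1$. By (2), there is $x_0$ with $F(x_0,y_0)<\varepsilon_1$. Let $\mathcal U$ be the connected component of the open set $\{F<\varepsilon_1\}$ that contains $(x_0,y_0)$.

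### Step 1. A point of $\mathcal U$ with small entropy deficits

This is a penalized form of Klartag's second-variation argument [Kla]. Let $P(x,y)$ be $\Psi(x)+\Phi(y)$ minus its affine approximation at $(x_0,y_0)$. The function $P$ is strictly convex, vanishes at its minimum $(x_0,y_0)$, and tends to infinity at $\partial\Omega$. Its sublevel sets are therefore compact in $\Omega$.

Put $\tau=\varepsilon_1/(2m)$. The function $F+\tau P$ attains its minimum on the closure of $\mathcal U$ in $\Omega$, at some point $(x,y)$. There $F+\tau P<\varepsilon_1$. So $(x,y)\in\mathcal U$, and it is a local minimum. Consequently

$$\begin{pmatrix}(1+\tau)\nabla^2\Psi(x)&I\\ I&(1+\tau)\nabla^2\Phi(y)\end{pmatrix}\succeq0 .$$

Taking a Schur complement gives $\det\nabla^2\Psi(x)\det\nabla^2\Phi(y)\ge(1+\tau)^{-2m}$. By (20),

$$D(V,y)+D(V^*,x)\le F(x,y)+m-\langle x,y\rangle+m\tau .$$

Let $w=-\nabla\Psi(x_0)$. Stationarity under $x\mapsto sx$ gives $m-\langle x,y\rangle=\tau(\langle w,x\rangle-m)$. Also

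$$0\le P(x/2,y)=P(x,y)+m\log2-\tfrac12\langle w,x\rangle .$$

Together these give $m-\langle x,y\rangle\le2\tau P(x,y)+m\tau$. Hence

$$D(V,y)+D(V^*,x)\le F+2\tau P+2m\tau\le3\varepsilon_1 .$$

Both deficits are nonnegative by (1), so each is at most $3\varepsilon_1$.

### Step 2. The section $K_y$ is close to a simplex

Apply Lemma 6 to $(V,y)$ and to $(V^*,x)$, and dualize the second cone. We obtain simplicial cones $\Sigma_0\subset V\subset\Sigma_1$, with $x\in\operatorname{int}\Sigma_0$ and $y\in\operatorname{int}\Sigma_1^*$. Their sections by $\langle\cdot,y\rangle=1$ are simplices inside and around $K_y$. Using $F_{\Sigma_0}(x,y)\ge0$, we get

$$\begin{aligned}\log(1+\nu(K_y))&\le\log\phi_{\Sigma_1}(y)-\log\phi_{\Sigma_0}(y)\\&\le\log\phi_{\Sigma_1}(y)+\log\phi_{\Sigma_0^*}(x)+\langle x,y\rangle-m\\&\le F(x,y)+Cm^{5/3}\varepsilon_1^{1/3}\ \le\ Cc_1^{1/3}/n.\end{aligned} \tag{22}$$

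### Step 3. Returning to $K$

By Theorem 2, there is an absolute $c_0>0$ such that every convex body with $\nu\le c_0/n$ satisfies $\varepsilon\ge\nu/(2n)$. Choose $c_1$ so small that (22) gives $\nu(K_y)<c_0/n$, and that $\varepsilon_1<\log(1+c_0/(2n^2))$.

For every $(x',y')\in\mathcal U$, formula (2) gives $\varepsilon(K_{y'})<c_0/(2n^2)$. So $\nu(K_{y'})\neq c_0/n$ throughout $\mathcal U$. This function is continuous by Lemma 4, the set $\mathcal U$ is connected, and the value at $(x,y)$ is below $c_0/n$. Therefore $\nu(K)<c_0/n$.

It follows that $\nu(K)\le2n\varepsilon$. Applying Theorem 2 once more, together with Lemma 4, gives

$$\delta(K)\le\nu(K)\le n\varepsilon+Cn\,\nu(K)^2\le n\varepsilon+Cn^3\varepsilon^2 .$$

This proves both assertions of Theorem 1 when $\varepsilon<c_1n^{-8}$.

If $\varepsilon\ge c_1n^{-8}$, Lemma 4 gives $\delta(K)\le n+1\le Cn^9\varepsilon$. This completes the proof. ∎

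## References

[Ba] S. Banach, *Über homogene Polynome in $(L^2)$*, Studia Math. 7 (1938), 36–44.

[BDHR] A. Boralevi, J. Draisma, E. Horobeţ, E. Robeva, *Orthogonal and unitary tensor decomposition from an algebraic perspective*, Israel J. Math. 222 (2017), 223–260.

[BMMR] K. J. Böröczky, E. Makai Jr., M. Meyer, S. Reisner, *On the volume product of planar polar convex bodies: lower estimates with stability*, Studia Sci. Math. Hungar. 50 (2013), 159–198.

[CLXX] S. Chen, Y. Li, D. Xi, Z.-F. Xu, *The Mahler conjecture in three dimensions*, arXiv:2605.09334.

[Ki] A. Kitaev, *Almost-idempotent quantum channels and approximate $C^\ast$-algebras*, arXiv:2405.02434.

[Kla] B. Klartag, *Isotropic constants and Mahler volumes*, Adv. Math. 330 (2018), 74–108.

[Kle] V. Klee, *Facet-centroids and volume minimization*, Studia Sci. Math. Hungar. 21 (1986), 143–147.

[KR] J. Kim, S. Reisner, *Local minimality of the volume-product at the simplex*, Mathematika 57 (2011), 121–134.

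[NPRZ] F. Nazarov, F. Petrov, D. Ryabogin, A. Zvavitch, *A remark on the Mahler conjecture: local minimality of the unit cube*, Duke Math. J. 154 (2010), 419–430.

[O1] OpenAI, *The Mahler conjecture for general convex bodies*, preprint, 22 September 2026, github.com/openai/math, result 087.

[O2] OpenAI, *A sharp entropy bound and the simplex inequality for isotropic constants*, preprint, 5 October 2026, github.com/openai/math, result 101.

[Sa] M. R. Sampford, *Some inequalities on Mill's ratio and related functions*, Ann. Math. Statist. 24 (1953), 130–132.
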